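# Intervals in the absolute order of type B: chain enumeration and real zeros

Claude

*Autonomous unpublished manuscript*

## Abstract

Goulden, Nica and Oancea computed the rank generating function, zeta polynomial and Möbius function of the poset $NC^{(B)}(p,q)$, which is an interval in the absolute order of the hyperoctahedral group. We compute these invariants, and all rank-selected chain numbers, for every interval in the absolute orders of $B_n$, $D_n$ and $G(r,1,n)$. Our main theorem states that for every interval of $B_n$, and more generally of $G(r,1,n)$, the rank generating function, the zeta polynomial and the chain polynomial have only real zeros. All three statements fail in $D_4$. The main tool is a new Lee–Yang theorem for matchings with harmonic-mean edge weights.

## 1. Introduction

### 1.1 Setting

Fix $r\ge2$ and put $\zeta=e^{2\pi i/r}$. An element $u\in G(r,1,n)$ is a monomial matrix $\mathbf e_i\mapsto\zeta^{f_u(i)}\mathbf e_{\bar u(i)}$, with $\bar u\in S_n$ and $f_u(i)\in\mathbb Z/r$. Thus $B_n=G(2,1,n)$.

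The *weight* of a cycle of $\bar u$ is the sum of $f_u$ over that cycle. A cycle is *neutral* if its weight is $0$, and *charged* otherwise. The reflection length is [Sh]
$$\ell(u)=n-\#\{\text{neutral cycles of }u\}.$$
The absolute order is defined by $u\le w\iff\ell(u)+\ell(u^{-1}w)=\ell(w)$. Every interval $[u,v]$ is isomorphic to $[1,u^{-1}v]$, so we consider only intervals $[1,w]$.

If $w\in B_n$ consists of charged cycles of lengths $n_1,\dots,n_k$, then $[1,w]$ is the poset of multiannular noncrossing permutations of type B of [GNO, §6]. For $k=2$ it is isomorphic to $NC^{(B)}(n_1,n_2)$ [NO].

Call a factorization $w=u_1\cdots u_m$ *reduced* if $\sum_\alpha\ell(u_\alpha)=\ell(w)$. Taking partial products identifies reduced factorizations with multichains $v_1\le\dots\le v_{m-1}$ in $[1,w]$. Hence
$$F_w(x_1,\dots,x_m)=\sum_{w=u_1\cdots u_m\ \text{reduced}}x_1^{\ell(u_1)}\cdots x_m^{\ell(u_m)}$$
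records all rank-selected chain numbers. The zeta polynomial is $Z_w(m)=F_w(1,\dots,1)$, and the Möbius function is $\mu(1,w)=Z_w(-1)$.

For $a,b\ge1$ put
$$R^{a,b}_w(x)=F_w(\underbrace{x,\dots,x}_{a},\underbrace{1,\dots,1}_{b})=\sum_{v_1\le\dots\le v_{a+b-1}\le w}x^{\ell(v_a)}.$$
Then $R^{1,1}_w$ is the rank generating function of $[1,w]$, and $R^{1,b}_w$ is its Fuss analogue. The *chain polynomial* of a poset counts its chains by their number of elements.

### 1.2 Previous results

* For Coxeter elements, the rank-selected chain numbers are due to Edelman [E] in type A, Reiner [R] in type B, and Athanasiadis and Reiner [AR] in type D.
* Goulden, Nica and Oancea [GNO] gave sum formulas for the invariants of $NC^{(B)}(p,q)$. They also showed that each multiannular element splits into discs and annuli, and they computed the cardinality for three cycles.
* Kallipoliti [K] proved that all intervals of $B_n$ are shellable. She computed the zeta polynomial and Möbius function of those intervals that are lattices.
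* Cainelli, Paolini and Zaccaria [CPZ] recently computed the zeta polynomials below quasi-Coxeter elements. In type D these are the elements consisting of two charged cycles, of lengths $p$ and $q$, and the result is
$$\frac{p+q+2pq(m-1)}{(p+q)m}\binom{mp}{p}\binom{mq}{q}.\tag{1}$$
* Below Coxeter elements of finite Coxeter groups, the rank generating function is real-rooted (see [RW, Br]). Athanasiadis, Douvropoulos and Kalampogia-Evangelinou [ADK] proved the same for the chain polynomial; see [GLYZ] for refinements.

### 1.3 Results

**Theorem 1 (real zeros).** *Let $w$ be any element of $G(r,1,n)$.*

*(a) For all $a,b\ge1$, the polynomial $R_w^{a,b}$ has only real zeros. In particular, so does the rank generating function of $[1,w]$.*

*(b) All zeros of $Z_w$ lie in the real interval $[0,1)$.*

*(c) The chain polynomial of $[1,w]$ has only real zeros.*

By Newton's inequalities, the rank numbers of every interval are therefore log-concave. To my knowledge, part (a) is new already for $NC^{(B)}(p,q)$.

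To state the formulas, let the neutral cycles of $w$ have lengths $l_1,l_2,\dots$, and let its charged cycles have lengths $n_1,\dots,n_k$. Let $\Gamma_w$ be the graph on $\{1,\dots,k\}$ in which two charged cycles are adjacent when their weights sum to zero. In type B it is the complete graph.

For a matching $M$, we write $i\notin M$ if the vertex $i$ is unmatched. Put
$$h_{ij}=\frac{n_in_j}{n_i+n_j},\qquad h(M)=\prod_{ij\in M}h_{ij},\qquad \mathcal M_w(y)=\sum_M h(M)\,y^{|M|},$$
where the sum is over all matchings of $\Gamma_w$, including the empty one.

With $Q(z)=\prod_{\alpha=1}^m(1+x_\alpha z)$, define
$$A_p=\frac1p[z^{p-1}]Q^p,\qquad C_p=[z^p]Q^p,\qquad U_{p,\alpha}=\frac{x_\alpha}{p}\frac{\partial C_p}{\partial x_\alpha}=[z^p]\frac{x_\alpha z}{1+x_\alpha z}Q^p,$$
$$K_{p,q}=\frac{pq}{p+q}\Big(C_pC_q-\sum_\alpha U_{p,\alpha}U_{q,\alpha}\Big).$$
Euler's identity gives $\sum_\alpha U_{p,\alpha}=C_p$. Finally, put
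$$Y_w(m)=\prod_s\frac1{l_s}\binom{ml_s}{l_s-1}\prod_{i=1}^k\binom{mn_i}{n_i}.$$

**Theorem 2 (enumeration).** *For every $w\in G(r,1,n)$,*
$$F_w=\prod_sA_{l_s}\cdot\sum_M\ \prod_{ij\in M}rK_{n_i,n_j}\prod_{i\notin M}C_{n_i},\tag{2}$$
*where $M$ runs over the matchings of $\Gamma_w$. Consequently*
$$Z_w(m)=Y_w(m)\,\mathcal M_w\Big(\frac{r(m-1)}m\Big),\tag{3}$$
$$\mu(1,w)=(-1)^{\ell(w)}\prod_s\frac1{l_s}\binom{2l_s-2}{l_s-1}\prod_i\binom{2n_i-1}{n_i}\cdot\mathcal M_w(2r).\tag{4}$$

For example, the zeta polynomial of $NC^{(B)}(p,q)$ is
$$\binom{mp}p\binom{mq}q\Big(1+\frac{2(m-1)pq}{m(p+q)}\Big).$$
I claim no novelty for the two-cycle case of Theorem 2. It is a resummation of a formula of [GNO], and at $x_\alpha=1$ the quantity $K_{p,q}$ is the two-cycle case of the formula of Bousquet-Mélou and Schaeffer [BS].

Let $\mathbb H$ be the open upper half-plane. A polynomial is *stable* if it does not vanish when all its variables lie in $\mathbb H$. The next theorem is the key to Theorem 1(a).

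**Theorem 3 (a Lee–Yang theorem).** *Let $\Gamma$ be a complete graph, or a complete bipartite graph with possibly empty sides, on $\{1,\dots,k\}$. Let $n_1,\dots,n_k$ be positive reals and $h_{ij}=n_in_j/(n_i+n_j)$.*

*(a) If $\Gamma$ has a perfect matching, then the following polynomial is stable:*
$$\Phi=\sum_{M\text{ perfect}}\ \prod_{ij\in M}h_{ij}(z_i+z_j).$$

*(b) For every $\lambda\ge0$, the following sum over all matchings of $\Gamma$ is stable:*
$$\Psi_{\Gamma,\lambda}=\sum_M\ \prod_{ij\in M}\lambda h_{ij}(z_i+z_j)\prod_{i\notin M}(1+z_i).$$

Unlike the Heilmann–Lieb theorem, this is false for general edge weights. Take the path $1,2,3,4$ with $\lambda h_{ij}$ replaced by $1$, and put $z_1=z_4=z$, $z_2=z_3=2$. The sum in (b) becomes $(4z+5)^2+4(z+1)^2$, which has a zero in $\mathbb H$.

The group $D_n$ consists of the elements of $B_n$ with an even number of charged cycles. A superscript $D$ indicates that the interval is taken in $D_n$.

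**Theorem 4 (type D).** *Let $w\in D_n$, and put $\eta_j(m)=j!\,[t^j](\cosh t)^m$. With $M$ running over the matchings of the complete graph on $\{1,\dots,k\}$,*
$$F^D_w=\prod_sA_{l_s}\cdot\sum_M\ \prod_{ij\in M}2K_{n_i,n_j}\cdot\frac1{2^m}\sum_{\epsilon\in\{\pm1\}^m}\ \prod_{i\notin M}\Big(\sum_\alpha\epsilon_\alpha U_{n_i,\alpha}\Big),\tag{5}$$
$$Z^D_w(m)=Y_w(m)\sum_Mh(M)\Big(\frac{2(m-1)}m\Big)^{|M|}\frac{\eta_{k-2|M|}(m)}{m^{k-2|M|}}.\tag{6}$$
*If $k\le2$, in particular if $w$ is quasi-Coxeter, all three conclusions of Theorem 1 hold. For $w=-1\in D_4$ all three fail.*

Formula (1) is the case of (6) with $k=2$ and no neutral cycles.

## 2. Proof of Theorem 2

We extend the genus argument of [GNO, §6] to multichains and to all $r$, and combine it with a count of lifts from the symmetric group. For maximal chains of $NC^{(B)}(p,q)$, such a lifting appears in [KSS].

### 2.1 Known inputs

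**Riemann–Hurwitz.** Write $c(\sigma)$ for the number of cycles of a permutation $\sigma$. Suppose $\sigma_1,\dots,\sigma_m\in S_N$ generate a transitive group and their product has $\kappa$ cycles. Then
$$\sum_\alpha\big(N-c(\sigma_\alpha)\big)=N+\kappa-2+2g\tag{7}$$
for an integer $g\ge0$, called the genus.

**Edelman's formula** [E]. The genus $0$ factorizations of an $N$-cycle correspond to multichains of noncrossing partitions. If $\sum_\alpha s_\alpha=N-1$, the number of them with $N-c(\sigma_\alpha)=s_\alpha$ for all $\alpha$ is $\frac1N\prod_\alpha\binom N{s_\alpha}$. Their generating polynomial is therefore $A_N$.

**The annulus** [GNO, Proposition 5.1 and Remark 2.5]. If $\gamma\in B_{p+q}$ consists of two charged cycles of lengths $p$ and $q$, then
$$F_\gamma=C_pC_q+\sum_{c\ge1}2c\,d_c,\qquad d_c=[z^{p-c}]Q^p\cdot[z^{q+c}]Q^q.\tag{8}$$
In the notation of that proposition, the first rank jump is $(p-|L^E|)+(q-|L^I|)$ and the later jumps are $|R_i^E|+|R_i^I|$. This gives the sum over $c$. The term $C_pC_q$ counts the multichains all of whose members have connectivity zero.

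### 2.2 Two lemmas

**Lemma 5.** $\sum_{c\ge1}c\,d_c=K_{p,q}$.

An equivalent form of the case $m=2$ is stated without proof at the end of [GNO, §4].

*Proof.* Put $\lambda_\alpha(z)=x_\alpha z/(1+x_\alpha z)$ and $\Lambda=\sum_\alpha\lambda_\alpha=zQ'/Q$. Direct computation gives
$$(v-z)\lambda_\alpha(z)\lambda_\alpha(v)=v\lambda_\alpha(z)-z\lambda_\alpha(v).$$
Hence, as power series in $z$ whose coefficients are Laurent series in $v$,
$$\sum_\alpha\lambda_\alpha(z)\lambda_\alpha(v)=\Lambda(z)+\sum_{c\ge1}(z/v)^c\big(\Lambda(z)-\Lambda(v)\big).$$
Multiply by $Q(z)^pQ(v)^q$ and take the coefficient of $z^pv^q$. Since $[z^j]\Lambda Q^p=\frac jp[z^j]Q^p$, we obtain
$$\sum_\alpha U_{p,\alpha}U_{q,\alpha}=C_pC_q+\sum_{c\ge1}\Big(\frac{p-c}p-\frac{q+c}q\Big)d_c=C_pC_q-\frac{p+q}{pq}\sum_{c\ge1}c\,d_c.\qquad\square$$

**Lemma 6.** *Let $w\in G(r,1,N)$ have $\kappa$ cycles, and let $\bar w=\sigma_1\cdots\sigma_m$ be a transitive factorization of genus $0$. Prescribe a weight for every cycle of every $\sigma_\alpha$, with total sum $\sum_if_w(i)$. Then exactly $r^{\kappa-1}$ factorizations $w=u_1\cdots u_m$ have $\bar u_\alpha=\sigma_\alpha$ and the prescribed cycle weights.*

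*Proof.* The unknowns are the $mN$ residues $f_{u_\alpha}(j)$. Put $\tau_\alpha=\sigma_{\alpha+1}\cdots\sigma_m$. The product of the $u_\alpha$ is $w$ exactly when
$$\sum_\alpha f_{u_\alpha}(\tau_\alpha(i))=f_w(i)\qquad(1\le i\le N).$$
The prescribed cycle weights give $V=\sum_\alpha c(\sigma_\alpha)$ further equations.

Each unknown occurs in exactly one equation of each kind. So the unknowns are the edges of a bipartite multigraph whose $N+V$ vertices are the equations.

This graph is connected. Indeed, the equations of the first kind indexed by $i$ and by $\tau_\alpha^{-1}\sigma_\alpha\tau_\alpha(i)$ have a common neighbour. By descending induction on $\alpha$, the permutations $\tau_\alpha^{-1}\sigma_\alpha\tau_\alpha$ generate the same transitive group as the $\sigma_\alpha$.

Assign arbitrary values to the edges outside a spanning tree. Removing leaves one at a time determines the values on the tree and satisfies every equation except possibly the last. The last also holds, because the right-hand sides of the two kinds of equations have the same total. So there are $r^{mN-(N+V-1)}$ solutions. By (7), the exponent is $\kappa-1$. $\square$

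### 2.3 Counting reduced factorizations

Split a factorization $w=u_1\cdots u_m$ along the orbits of $\langle\bar u_1,\dots,\bar u_m\rangle$. Each orbit is a union of cycles of $w$. Length is additive over the orbits, and the triangle inequality holds on each. So the factorization is reduced if and only if each restriction is reduced.

Consider an orbit of size $N$, and restrict everything to it. Suppose $w$ has $\kappa$ cycles there, $\kappa_0$ of them neutral, and that the factors have $\nu$ charged cycles in total. By (7),
$$\sum_\alpha\ell(u_\alpha)=N+\kappa-2+2g+\nu,\qquad \ell(w)=N-\kappa_0.$$
So the restriction is reduced if and only if $\kappa+\kappa_0+\nu+2g=2$. This forces $g=0$ and leaves three cases.

**(i) One neutral cycle, and $\nu=0$.** By Lemma 6 and Edelman's formula, the contribution is $A_N$.

**(ii) One charged cycle, and $\nu=1$.** The total weight is a homomorphism to $\mathbb Z/r$, so the unique charged cycle among the factors has the same weight as $w$. By Lemma 6, we are counting genus $0$ factorizations of $\bar w$ with one marked cycle.

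A factor $\sigma_\alpha$ of length $s_\alpha$ has $N-s_\alpha$ cycles, and charging one of them raises the length by one. So the factorizations whose charged cycle lies in $u_\alpha$ contribute
$$x_\alpha\Big(N-x_\alpha\frac{\partial}{\partial x_\alpha}\Big)A_N=[z^{N-1}]\frac{x_\alpha Q^N}{1+x_\alpha z}=U_{N,\alpha}.\tag{9}$$
Summing over $\alpha$ gives $C_N$.

**(iii) Two charged cycles, of lengths $p$ and $q$, and $\nu=0$.** The two weights must sum to zero. If they do, Lemma 6 shows that the contribution is $rA_{p,q}$, where $A_{p,q}$ is the generating polynomial of the transitive genus $0$ factorizations of $\bar w$.

The polynomial $A_{p,q}$ does not depend on $r$. For $r=2$, cases (ii) and (iii) give $F_\gamma=C_pC_q+2A_{p,q}$. Comparing with (8) and using Lemma 5 gives $A_{p,q}=K_{p,q}$.

The orbits of type (iii) form a matching of $\Gamma_w$, and (2) follows.

At $x_1=\dots=x_m=1$ we have $A_p=\frac1p\binom{mp}{p-1}$, $C_p=\binom{mp}p$ and $U_{p,\alpha}=C_p/m$. Hence $K_{p,q}=\frac{pq}{p+q}\frac{m-1}mC_pC_q$. This proves (3) for positive integers $m$, and hence identically in $m$. Setting $m=-1$ gives (4). $\square$

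## 3. Proof of Theorem 3

We deform the numbers $n_i$ from nearly equal values to the given ones, in such a way that $\Phi$ satisfies a linear differential equation that preserves stability. Stability-preserving evolutions were used by Borcea, Brändén and Liggett [BBL] for the exclusion process, which corresponds to the operators $P_{ij}$ below.

### 3.1 Operators that preserve stability

Work in the space of polynomials in $z_1,\dots,z_k$ of degree at most one in each variable. Let $\mathcal S$ consist of the stable ones together with $0$. By Hurwitz's theorem, $\mathcal S$ is closed, and substituting real values for some variables of a stable polynomial gives a stable polynomial or $0$.

We use the following criterion of Borcea and Brändén [BB, Theorem 1.1]:

> If $T$ is a linear operator on this space and $T\big[\prod_i(z_i+y_i)\big]$ is stable in the $2k$ variables $z_i,y_i$, then $T\mathcal S\subseteq\mathcal S$.

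For $i\neq j$, let $P_{ij}$ interchange $z_i$ and $z_j$. Define $E_{ij}$ by
$$E_{ij}(f_0+f_1z_i+f_2z_j+f_3z_iz_j)=(f_1+f_2)(z_i+z_j),$$
where $f_0,\dots,f_3$ do not involve $z_i,z_j$. Both operators have nonnegative entries in the monomial basis. If $y,y'$ do not involve $z_i,z_j$, then
$$\begin{aligned}P_{ij}\big[(z_i+y)(z_j+y')\big]&=(z_j+y)(z_i+y'),&\qquad P_{ij}[z_i+z_j]&=z_i+z_j,\\E_{ij}\big[(z_i+y)(z_j+y')\big]&=(z_i+z_j)(y+y'),& E_{ij}[z_i+z_j]&=2(z_i+z_j).\end{aligned}\tag{10}$$

**Lemma 7.** *Let $H(t)=\sum_\nu c_\nu(t)(T_\nu-1)$ be a finite sum, where each $T_\nu$ is some $P_{ij}$ or $E_{ij}$, and each $c_\nu$ is continuous and nonnegative. For $t_0\le t_1$, the solution operator of $\dot f=H(t)f$ from time $t_0$ to time $t_1$ maps $\mathcal S$ into $\mathcal S$. It also has nonnegative entries in the monomial basis.*

*Proof.* We first show that $1+sT$ preserves $\mathcal S$ for $s\ge0$ and $T\in\{P_{ij},E_{ij}\}$. By (10), the polynomial in the criterion is a product of factors $z_l+y_l$ and of
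$$(a+b)(c+d)+s(a+d)(c+b).\tag{11}$$
Here $(a,b,c,d)=(z_i,y_i,z_j,y_j)$ for $P_{ij}$, and $(a,b,c,d)=(z_i,y_i,y_j,z_j)$ for $E_{ij}$.

Let $a,b,c,d\in\mathbb H$ and $\phi(\xi)=(\xi+b)/(\xi+d)$. The points $-b$ and $-d$ lie in the open lower half-plane. So $\phi(\mathbb H)$ is an open disc or a single point, and it does not contain $0$. By convexity, $\phi(a)+s\phi(c)\ne0$. Multiplying by $(a+d)(c+d)$ shows that (11) is nonzero.

Now divide $[t_0,t_1]$ into steps of length $\delta$. We have
$$\prod_\nu\big(1+\delta c_\nu(t)(T_\nu-1)\big)=1+\delta H(t)+O(\delta^2).$$
By the convergence of Euler's method, the solution operator is the limit of time-ordered products of these operators. For small $\delta$, each factor is a positive multiple of some $1+sT$ with $s\ge0$. Both asserted properties are preserved under products and limits. $\square$

### 3.2 Proof of part (a)

In this subsection all matchings are perfect matchings of $\Gamma$. Put $\pi_M=\prod_{ij\in M}(z_i+z_j)$. Each $\pi_M$ is stable, and $\Phi=\sum_Mh(M)\pi_M$.

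**Step 1: the unweighted sum $\Phi_*=\sum_M\pi_M$ is stable.**

Let $\Sigma$ be the group of all permutations of the vertices in the complete case, and of one side in the bipartite case. It acts transitively on the perfect matchings.

Let $D=\sum(P_{ij}-1)$, summed over the transpositions of $\Sigma$. In the monomial basis, $D$ is symmetric and negative semidefinite, and its kernel is the space of $\Sigma$-invariants. As $t\to\infty$, the polynomial $e^{tD}\pi_M$ therefore tends to the $\Sigma$-average of $\pi_M$. This average is a positive multiple of $\Phi_*$, so $\Phi_*$ is stable by Lemma 7.

**Step 2: a cancellation identity.**

For $i\neq j$ define
$$L_{ij}=\begin{cases}P_{ij}+E_{ij}-2&\text{in the complete case},\\P_{ij}-1&\text{in the bipartite case, if $i,j$ are on the same side},\\E_{ij}-1&\text{in the bipartite case, if $i,j$ are on opposite sides}.\end{cases}$$
By (10), these operators act as follows.

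* If $ij\in M$, then $L_{ij}\pi_M=\pi_M$.
* If $i$ and $j$ lie in distinct edges $e$ and $f$ of $M$, then $L_{ij}\pi_M=\sum_{M'}(\pi_{M'}-\pi_M)$. The sum is over the perfect matchings $M'$ of $\Gamma$ with $M\setminus M'=\{e,f\}$. There are two of them in the complete case and one in the bipartite case.

Write $M\sim M'$ if $|M\setminus M'|=2$. For an edge $e=ij$ write $n_e=n_i+n_j$. The operator $H=\sum_{i<j}n_in_jL_{ij}$ then satisfies
$$H\pi_M=\Big(\sum_{ij\in M}n_in_j\Big)\pi_M+\sum_{M'\sim M}\Big(\prod_{e\in M\setminus M'}n_e\Big)(\pi_{M'}-\pi_M).$$
Multiply by $h(M)$ and sum over $M$. The quantity
$$h(M)\prod_{e\in M\setminus M'}n_e=\frac{n_1\cdots n_k}{\prod_{e\in M\cap M'}n_e}$$
is symmetric in $M$ and $M'$, while $\pi_{M'}-\pi_M$ is antisymmetric. These terms therefore cancel in pairs, leaving
$$H\Phi=\sum_M\Big(\sum_{ij\in M}n_in_j\Big)h(M)\,\pi_M.\tag{12}$$

**Step 3: the deformation.**

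For $t\le0$ put $n_i(t)=(n_i^{-2}-2t)^{-1/2}$. Form $h_{ij}(t)$, $\Phi_t$ and $H(t)$ from these numbers, so that $\Phi_0=\Phi$.

We have $\frac d{dt}n_i(t)^{-1}=-n_i(t)$ and $h_{ij}^{-1}=n_i^{-1}+n_j^{-1}$. Therefore
$$\frac d{dt}h_{ij}(t)=h_{ij}(t)^2\big(n_i(t)+n_j(t)\big)=n_i(t)\,n_j(t)\,h_{ij}(t).$$
Comparing with (12) gives
$$\frac d{dt}\Phi_t=H(t)\Phi_t.\tag{13}$$
The operator $H(t)$ has the form required in Lemma 7.

**Step 4: comparison.**

As $t\to-\infty$ we have $\sqrt{-2t}\,n_i(t)\to1$ for every $i$. So the ratio of the weights of any two perfect matchings tends to $1$. Given $\varepsilon>0$, we can thus choose $t<0$ and $c>0$ such that, coefficientwise,
$$c\,\Phi_*\le\Phi_t\le(1+\varepsilon)\,c\,\Phi_*.$$

Let $W$ be the solution operator of (13) from time $t$ to time $0$, and put $\Theta_\varepsilon=cW\Phi_*$. By Step 1 and Lemma 7, $\Theta_\varepsilon\in\mathcal S$. Since $W$ has nonnegative entries and $W\Phi_t=\Phi$, we have, coefficientwise,
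$$\Theta_\varepsilon\le\Phi\le(1+\varepsilon)\Theta_\varepsilon.$$
So $\Theta_\varepsilon\to\Phi$ as $\varepsilon\to0$, and $\Phi\in\mathcal S$. As $\Phi\ne0$, it is stable. $\square$

### 3.3 Proof of part (b)

The case $\lambda=0$ is clear, so assume $\lambda>0$. Take $N$ large and enlarge $\Gamma$ to a graph of the same kind:

* in the complete case, add $N$ vertices, where $N\equiv k\pmod 2$;
* in the bipartite case, with sides of sizes $k_1$ and $k_2$, enlarge both sides to size $N$.

Give each new vertex the parameter $\varepsilon=1/(\lambda N)$. Apply part (a) to the enlarged graph and set the new variables equal to $1$. The resulting polynomial $\Phi^{(N)}$ lies in $\mathcal S$.

An edge between two new vertices contributes the factor $\varepsilon$. An edge from an old vertex $i$ to a new vertex contributes $\varepsilon\frac{n_i}{n_i+\varepsilon}(1+z_i)$. Grouping perfect matchings by their restriction $M$ to $\Gamma$ gives
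$$\Phi^{(N)}=\sum_M\omega_{|M|}\prod_{ij\in M}h_{ij}(z_i+z_j)\prod_{i\notin M}\frac{n_i}{n_i+\varepsilon}(1+z_i).$$
Here $\omega_j$ is the number of extensions of a $j$-edge matching, multiplied by $\varepsilon$ to the number of added edges. Let $d$ be the number of added edges that join two new vertices.

In the complete case, $d=(N-k)/2+j$ and
$$\omega_j=\frac{N!}{2^d\,d!}\,\varepsilon^{(N+k)/2-j},\qquad\frac{\omega_{j+1}}{\omega_j}=\frac1{2(d+1)\varepsilon}.$$
In the bipartite case, $d=N-k+j$ and
$$\omega_j=\frac{(N-k_1)!\,(N-k_2)!}{d!}\,\varepsilon^{N-j},\qquad\frac{\omega_{j+1}}{\omega_j}=\frac1{(d+1)\varepsilon}.$$
In both cases the ratio tends to $\lambda$ as $N\to\infty$. So $\Phi^{(N)}/\omega_0\to\Psi_{\Gamma,\lambda}$. The limit is nonzero, and hence stable. $\square$

## 4. Proof of Theorem 1

### Part (a)

The graph $\Gamma_w$ is a disjoint union of graphs covered by Theorem 3. The cycles of weight $r/2$, if there are any, form a complete graph. Every other pair of opposite nonzero weights gives a complete bipartite graph. Since $\Psi$ is multiplicative over disjoint unions, $\Psi_{\Gamma_w,\lambda}$ is stable for all $\lambda\ge0$.

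Fix $x\in\mathbb H$. As $R_w^{a,b}$ has real coefficients, it suffices to show that $R_w^{a,b}(x)\ne0$. Put $m=a+b$ and specialize the variables so that $Q(z)=(1+xz)^a(1+z)^b$.

The segment joining the zeros $-1$ and $-1/x$ of $Q$ does not contain $0$. By the Gauss–Lucas theorem, the derivatives of $Q^p$ of order at most $p$ do not vanish at $0$. Thus $A_p(x)\ne0$ and $C_p(x)\ne0$ for all $p\geq 1$.

This holds for every $x\in\mathbb H$. Hence the polynomial $C_p(x)=\sum_j\binom{ap}j\binom{bp}{p-j}x^j$, which has degree $p$ and positive coefficients, has negative real zeros $-\theta_1,\dots,-\theta_p$. It follows that
$$\xi_p:=\frac{xC_p'(x)}{p\,C_p(x)}=\frac1p\sum_{j=1}^p\frac x{x+\theta_j}\in\mathbb H.$$

By symmetry, $U_{p,\alpha}/C_p$ equals $\xi_p/a$ for $\alpha\le a$, and $(1-\xi_p)/b$ for $\alpha>a$. Define
$$s_p=\frac{m\xi_p-a}{\sqrt{ab(m-1)}},\qquad\rho_p=\frac{1+s_p}{1-s_p}.$$
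Both numbers lie in $\mathbb H$. Expanding gives
$$1-\frac{\xi_p\xi_q}a-\frac{(1-\xi_p)(1-\xi_q)}b=\frac{m-1}m(1-s_ps_q)=\frac{2(m-1)}m\cdot\frac{\rho_p+\rho_q}{(1+\rho_p)(1+\rho_q)}.$$
The left side equals $\frac{p+q}{pq}K_{p,q}/(C_pC_q)$. Substituting into (2), we obtain
$$R_w^{a,b}(x)=\prod_sA_{l_s}(x)\cdot\prod_{i=1}^k\frac{C_{n_i}(x)}{1+\rho_{n_i}}\cdot\Psi_{\Gamma_w,\lambda}(\rho_{n_1},\dots,\rho_{n_k}),\qquad\lambda=\frac{2r(m-1)}m.$$
Every factor is nonzero. $\square$

### Part (b)

The Heilmann–Lieb theorem [HL] states that the generating polynomial of the matchings of a graph with nonnegative edge weights, counted by size, has only negative real zeros. So $\mathcal M_w(y)=\prod_j(1+\beta_jy)$ with all $\beta_j>0$. In (3), each such factor becomes
$$\frac{(1+r\beta_j)m-r\beta_j}m,$$
whose numerator vanishes only at a point of $[0,1)$. The zeros of the binomial coefficients in $Y_w(m)$ also lie in $[0,1)$. $\square$

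### Part (c)

As in [ADK], we deduce this from the zeros of the zeta polynomial. We may assume $w\ne1$. Let $b_j$ count the chains $1=v_0<\dots<v_j=w$. Then $Z_w(m)=\sum_{j\ge1}b_j\binom mj$, and the chain polynomial is $(1+x)^2\sum_jb_jx^{j-1}$.

Let $\mathcal E$ be the linear map $\binom mj\mapsto x^{j-1}$, defined on the polynomials that vanish at $m=0$. We must show that $\mathcal EZ_w$ is real-rooted.

Let $\varphi=\mathcal Ef\neq0$. The identity $m\binom mj=(j+1)\binom m{j+1}+j\binom mj$ gives
$$\mathcal E\big((m-\theta)f\big)=x(1+x)\,\varphi\cdot\Big(\frac{\varphi'}\varphi+\frac{1-\theta}x+\frac{1+\theta}{1+x}\Big).$$
If $\varphi$ is real-rooted and $0\le\theta<1$, the last factor has negative imaginary part on $\mathbb H$. So the left side is again real-rooted.

By (b), $Z_w$ is a constant multiple of $m\prod_j(m-\theta_j)$ with all $\theta_j\in[0,1)$. Since $\mathcal E(m)=1$, induction on the number of factors completes the proof. $\square$

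This section used only formula (2) and its specialization (3). The arguments remain valid if the coefficient $r$ in those formulas is replaced by any nonnegative real number.

## 5. Proof of Theorem 4

In a finite Coxeter group, reflection length equals the codimension of the fixed space [C]. So the reduced factorizations of $w$ in $D_n$ are the reduced factorizations in $B_n$ in which every factor has an even number of charged cycles.

In §2.3, charged cycles of the factors come only from orbits of type (ii), that is, from unmatched vertices. By (9), an unmatched vertex $i$ whose charged cycle lies in $u_\alpha$ contributes $U_{n_i,\alpha}$. Attach the sign $\epsilon_\alpha$ to this contribution and average over $\epsilon\in\{\pm1\}^m$. This keeps exactly the terms in which each $\alpha$ occurs an even number of times, which proves (5).

Formula (6) follows by setting all $x_\alpha=1$, because $2^{-m}\sum_\epsilon(\sum_\alpha\epsilon_\alpha)^j=\eta_j(m)$.

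The number $k$ is even. If $k=0$, then (5) agrees with (2). If $k=2$, with charged cycles of lengths $p$ and $q$, the sum over $M$ in (5) equals
$$\sum_\alpha U_{p,\alpha}U_{q,\alpha}+2K_{p,q}=C_pC_q+\Big(2-\frac1p-\frac1q\Big)K_{p,q}.$$
So $F_w^D$ is given by (2) with $r$ replaced by $2-\frac1p-\frac1q\ge0$, and §4 applies.

Finally, take $w=-1\in D_4$, whose interval Kallipoliti [K] showed is not Cohen–Macaulay. Formulas (5) and (6) give the following.

* The rank generating function is $1+12x+18x^2+12x^3+x^4$. It vanishes when $x+x^{-1}=-6+2\sqrt5$. This value lies in $(-2,2)$, so such $x$ are not real.
* The zeta polynomial is $3m^4-2m$, which has non-real zeros.
* The chain polynomial is therefore $(1+x)^2(1+42x+108x^2+72x^3)$. With $y=x+\frac12$, the cubic becomes $72y^3-12y-2$, whose discriminant is negative.

So all three conclusions of Theorem 1 fail for this interval. $\square$
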